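\documentclass[12pt, reqno]{amsproc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[pdfpagelabels]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\W{{\mathbb W}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}

\begin{document}

\title[Ergodic approximation by subsampling]{Ergodic approximation for
law-dependent dynamics: A short proof by subsampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of a theorem of Alfonsi, Bally, Caramellino and
Kohatsu-Higa, which bounds the expected $p$-Wasserstein distance between the
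occupation measure of a self-interacting scheme with decreasing steps and the
stationary measure of the corresponding law-dependent chain. We write the
occupation measure as an average of empirical measures of widely spaced
observations, couple these observations with an independent sample, and conclude
by induction. No covariance estimate, regularization or coupling of trajectories
is needed. The proof also removes two assumptions and gives a larger range of
exponents.
\end{abstract}

\maketitle

\section{Introduction}

In a law-dependent dynamics, such as a McKean-Vlasov or a Boltzmann equation, the
motion of a particle is governed by its position and by its own distribution. The
long-time behaviour is described by an invariant distribution, which is seldom
explicit. To compute it, one has to discretize time and to replace the unknown law
by a quantity that can be simulated.

For the time discretization, decreasing steps have been used since Lamberton and
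Pag\`es~\cite{LP}. For the law, one may substitute the occupation measure of a
single trajectory, see AlRachid et al.~\cite{ABRS}. This produces a
self-interacting process in the sense of Bena\"im et al.~\cite{BLR}. For
McKean-Vlasov diffusions, rates in $2$-Wasserstein distance were obtained by Du et
al.~\cite{DJL} in continuous time, and by Chassagneux and Pag\`es~\cite{ChPa} for
the Euler scheme. Recently, Alfonsi et al.~\cite{ABCK} treated the general chains
\[
X_{k+1}=\psi_{k+1}(X_k,\cL(X_k)),\qquad Y_{k+1}=\psi_{k+1}(Y_k,\rho_k(Y)),
\]
where $\rho_k(Y)=\frac1{t_k}\sum_{i=1}^k\gamma_i\delta_{Y_i}$ and
$t_k=\gamma_1+\dots+\gamma_k$. Their main result~\cite[Theorem 2.13]{ABCK} is the
bound $\E[W_p^p(\rho_k(Y),\mu_*)]\le Ct_k^{-\zeta}$, where $\mu_*$ is the limit of
$\cL(X_k)$.

Their proof, the only one we know of, goes through the occupation measure of $X$.
It estimates covariances of smooth functions of $X$, and turns this into a
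Wasserstein bound by mollification and an inequality of Horowitz and
Karandikar~\cite{HK}. It then couples the trajectories of $X$ and $Y$ and applies
two Gronwall lemmas with memory.

The goal of the present work is to prove the theorem by looking at $Y$ directly.
If $t_k=nT$, then $\rho_k(Y)$ is exactly the average, over $s\in(0,T]$, of the
empirical measures of the $n$ positions occupied at times
$s,s+T,\dots,s+(n-1)T$. When $T$ is large, the conditional law of each position
given the previous ones is close to $\mu_*$, up to an error caused by the earlier
occupation measures and damped by a contraction factor. We can therefore move the
$n$ positions, one at a time, onto an independent sample of $\mu_*$. This bounds
the error at step $k$ in terms of the earlier errors, and an induction ends the
proof. The only statistical input is the variance of a binomial variable.

Several ingredients come from earlier work. Replacing dependent variables by
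independent ones through conditional couplings goes back to Berkes and
Philipp~\cite{BP} and, for Wasserstein costs, to R\"uschendorf~\cite{Rus}; see also
Dedecker and Prieur~\cite{DP}. Averaging over interlaced subsequences is
Hoeffding's device for $m$-dependent sums~\cite{Hoe}. Appendix~\ref{app:iid} is a
one-scale version of the partition arguments of~\cite{Dud,BLG,FG}. The comparison
with a power of $t_k$ in our induction is the idea behind \cite[Lemma 4.1]{DJL}
and \cite[Lemma 4.3]{ABCK}, and our construction of $\mu_*$ follows the Cauchy
argument of~\cite{ABCK}. For occupation measures of ergodic processes, Pag\`es and
Panloup~\cite{PP} also start from the convergence of conditional laws, which they
combine with moment bounds on the process and the dyadic method of~\cite{FG}; see
Schilling et al.~\cite{SWWZ} for related results in the Markov case. Our
contribution is to apply subsampling and coupling to the self-interacting chain
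itself. No result of~\cite{ABCK} is used in the proofs.

Section~\ref{sect:results} states the assumptions and the results.
Section~\ref{sect:laws} constructs $\mu_*$, and Section~\ref{sect:main} proves the
main theorem. Section~\ref{sect:examples} compares the exponents on the models
of~\cite{ABCK}.

\section{Framework and main results}\label{sect:results}

\subsection{Notation and definitions}

Let $p\ge1$. We write $\cP_p$ for the set of probability measures on $\R^d$ with
$\|\mu\|_p=(\int|x|^p\mu(dx))^{1/p}<\infty$, and $W_p$ for the Wasserstein
distance, so that $\|\mu\|_p=W_p(\mu,\delta_0)$. For random elements $\pi,\pi'$ of
$\cP_p$, the quantities $\|\pi\|_p$ and $W_p(\pi,\pi')$ are random, and we set
\[
\W(\pi,\pi')=\E[W_p^p(\pi,\pi')]^{1/p}.
\]
By Minkowski's inequality, $\W$ satisfies the triangle inequality.

We use two textbook facts: $(\cP_p,W_p)$ is a Polish
space~\cite[Theorem 6.18]{Villani}, and an optimal coupling of two measures can be
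chosen as a measurable function of the pair~\cite[Corollary 5.22]{Villani}. An
average of couplings is a coupling of the averages. Hence $W_p^p$ is jointly
convex, and for every $\sigma$-algebra $\cH$,
\begin{equation}\label{convex}
\W\big(\E[\pi\mid\cH],\E[\pi'\mid\cH]\big)\le\W(\pi,\pi').
\end{equation}

The steps $\gamma_k\in(0,1)$, $k\ge1$, are nonincreasing, and
$t_k=\gamma_1+\dots+\gamma_k\to\infty$, with $t_0=0$. For $s\in\R$, let
\[
j(s)=\min\{i\ge0: t_i\ge s\},\qquad\text{so that }s\le t_{j(s)}<s+1
\text{ when }s\ge0.
\]

The probabilistic setting is that of~\cite{ABCK}. We are given a filtration
$(\cF_k)_{k\ge0}$ with $\cF_0$ atomless, and $\sigma$-algebras
$\cG_k\subset\cF_k$ independent of $\cF_{k-1}$. For $k\ge1$, the map
$\psi_k:\Omega\times\R^d\times\cP_p\to\R^d$ is measurable for the product of
$\cG_k$ and the Borel $\sigma$-algebras. The law $P_k(x,\mu)$ of $\psi_k(x,\mu)$
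is assumed to belong to $\cP_p$. By independence,
\begin{equation}\label{markov}
\cL\big(\psi_k(Z,\pi)\mid\cF_{k-1}\big)=P_k(Z,\pi)
\quad\text{if $(Z,\pi)$ is $\cF_{k-1}$-measurable.}
\end{equation}

\subsection{The $(\psi,p)$-stationary measure}

\begin{assumption}[Self coupling]\label{ass:self}
There are $b>\alpha\ge0$, $c_*\ge0$ and $\varepsilon>0$ such that, for all
$k\ge1$, $x,y\in\R^d$ and $\mu,\nu\in\cP_p$,
\begin{align*}
W_p^p(P_k(x,\mu),P_k(y,\nu))\le{}&(1-b\gamma_k)|x-y|^p
+\alpha\gamma_kW_p^p(\mu,\nu)\\
&+c_*\gamma_k^{1+\varepsilon}\big(1+|x|^p+|y|^p+\|\mu\|_p^p+\|\nu\|_p^p\big).
\end{align*}
\end{assumption}

The choice $(y,\nu)=(0,\delta_0)$ gives
$\|P_k(x,\mu)\|_p^p\le C_k(1+|x|^p+\|\mu\|_p^p)$, so all the chains below stay in
$L^p$. We define maps of $\cP_p$ and a sequence of \textbf{reference laws} by
\[
\Theta_k(\mu)=\int P_k(x,\mu)\mu(dx),\qquad
\Theta_{r,k}=\Theta_k\circ\dots\circ\Theta_{r+1},\qquad
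\mu_k=\Theta_{0,k}(\delta_0),
\]
with $\Theta_{r,r}$ the identity. If $X_r$ is $\cF_r$-measurable with law $\nu$
and $X_{k+1}=\psi_{k+1}(X_k,\cL(X_k))$ for $k\ge r$, then
$\cL(X_k)=\Theta_{r,k}(\nu)$.

\begin{assumption}[Moments and asymptotic commutation]\label{ass:comm}
For some $p'>p$, we have $\sup_k\|\mu_k\|_{p'}<\infty$. Moreover, for some $C$ and
all $1\le k\le l$,
\begin{equation}\label{comm}
W_p^p\big(\Theta_{k,l}\circ\Theta_{0,k}(\delta_0),\,
\Theta_{0,k}\circ\Theta_{k,l}(\delta_0)\big)\le C\gamma_k^\varepsilon.
\end{equation}
\end{assumption}

Our only further condition on the steps involves the target exponent $\zeta>0$:
\begin{equation}\label{steps}
\gamma_k^\varepsilon=O(t_k^{-\zeta}).
\end{equation}

\begin{definition}
A measure $\mu_*\in\cP_p$ is $(\psi,p)$-stationary if
$W_p(\Theta_{r,k}(\nu),\mu_*)\to0$ as $k\to\infty$, for all $r\ge0$ and
$\nu\in\cP_p$.
\end{definition}

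\begin{theorem}\label{thm:stat}
Let Assumptions~\ref{ass:self} and~\ref{ass:comm} hold, together
with~\eqref{steps} for some $\zeta>0$. Then there is a unique
$(\psi,p)$-stationary measure $\mu_*$. It belongs to $\cP_{p'}$, and
\begin{equation}\label{rate-laws}
W_p^p(\mu_k,\mu_*)\le Ct_k^{-\zeta},\qquad k\ge1.
\end{equation}
\end{theorem}

\subsection{Approximation by the ergodic measure}

Let $Y_0\in L^p$ be $\cF_0$-measurable. With $\rho_0(Y)=\delta_{Y_0}$, define
\[
Y_{k+1}=\psi_{k+1}(Y_k,\rho_k(Y)),\qquad
\rho_k(Y)=\frac1{t_k}\sum_{i=1}^k\gamma_i\delta_{Y_i}.
\]

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:self} and~\ref{ass:comm} hold, and set
\[
\kappa=\frac{p(p'-p)}{(d+2p)p'}.
\]
If $0<\zeta<\min(1-\frac\alpha b,\kappa)$ and~\eqref{steps} holds, then there is a
constant $C$ such that
\begin{equation}\label{rate}
\E[W_p^p(\rho_k(Y),\mu_*)]\le Ct_k^{-\zeta},\qquad k\ge1.
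\end{equation}
In particular, let $\gamma_k=(1+k)^{-\beta}$ with
$\frac1{1+\varepsilon}<\beta\le1$. Then, for every
$0<\zeta<\min(1-\frac\alpha b,\kappa)$, the left-hand side is
$O((\ln k)^{-\zeta})$ if $\beta=1$, and $O(k^{-(1-\beta)\zeta})$ if $\beta<1$.
\end{theorem}

\begin{remark}\label{rem:compare}\rm
Theorem~\ref{thm:main} contains \cite[Theorem 2.13]{ABCK}. Up to the value of
$c_*$, Assumption~\ref{ass:self} is the self coupling property assumed there.
Assumption~\ref{ass:comm} is the special case, for the initial law $\delta_0$ at
time $0$, of the moment and commutation hypotheses made there. That theorem also
supposes $\gamma_k=O(t_k^{-\eta})$, $\zeta<1-\alpha/b$ and
$\zeta\le\min(\hat p/2,\varepsilon\eta)$. These conditions imply~\eqref{steps},
and they imply $\zeta<\kappa$ because
\[
\frac{\hat p}2:=\frac12\cdot\frac{p(p'-p)}{(d+p+1/2)(p'-p)+(d+p)p}
=\frac{p(p'-p)}{(2d+2p)p'+p'-p}<\kappa.
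\]
Two of its hypotheses are not needed here: the $L^p$ contraction of
$\psi_k(x,\mu)-\psi_k(y,\mu)$ \cite[Assumption 2.12]{ABCK}, and the summability
conditions on the steps \cite[Assumption 2.2]{ABCK}.
\end{remark}

The exponent $\kappa$ comes from an elementary bound for independent samples. If
one quotes the sharper bound of Fournier and Guillin~\cite{FG} in its place, the
same proof gives more.

\begin{corollary}\label{cor:FG}
Theorem~\ref{thm:main} remains true with $\kappa$ replaced by
$\kappa_*=\min(\frac12,\frac pd,1-\frac p{p'})$.
\end{corollary}

From now on, Assumptions~\ref{ass:self} and~\ref{ass:comm} and
condition~\eqref{steps} are in force; in particular $\gamma_k\to0$. The letter $C$
denotes constants that depend only on the data in these hypotheses and, in
Section~\ref{sect:main}, on $\E[|Y_0|^p]$.

\section{Proof of Theorem~\ref{thm:stat} (Convergence of the reference laws)}
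\label{sect:laws}

We begin with the classical conditional coupling, see~\cite{Rus,DP}. Here and
below, we enlarge the probability space by independent uniform variables when
needed.

\begin{lemma}\label{lem:coupling}
Let $Z\in L^p$, $\mu\in\cP_p$, and let $\cH$ be a $\sigma$-algebra. Let $U$ be
uniform on $(0,1)$ and independent of $\cH\vee\sigma(Z)$. Then there is an
$\cH\vee\sigma(Z,U)$-measurable variable $X$ with law $\mu$, independent of $\cH$,
such that
\[
\E[|Z-X|^p]=\W^p(\cL(Z\mid\cH),\mu).
\]
\end{lemma}

\begin{proof}
Choose an $\cH$-measurable optimal coupling $\Pi_\omega(dz,dx)$ of
$\cL(Z\mid\cH)(\omega)$ and $\mu$. Let $K(\omega,z,dx)$ be the conditional law of
$x$ given $(\omega,z)$ under the probability
$\mathbb P|_{\cH}(d\omega)\Pi_\omega(dz,dx)$. Like any kernel to $\R^d$, it is the
law of $f(\omega,z,U)$ for a measurable function $f$ \cite[Lemma 3.22]{Kal}. Put
$X=f(\omega,Z,U)$. The conditional law of $(Z,X)$ given $\cH$ is then $\Pi$, which
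is optimal and has the deterministic second marginal $\mu$.
\end{proof}

Next comes the one-step estimate, a conditional form of \cite[Lemma 3.1]{ABCK}.

\begin{lemma}\label{lem:step}
Let $(Z,\pi)$ be $\cF_{k-1}$-measurable with values in $\R^d\times\cP_p$ and
$\E[|Z|^p+\|\pi\|_p^p]<\infty$. Let $Z'=\psi_k(Z,\pi)$. For every $\sigma$-algebra
$\cH\subset\cF_{k-1}$,
\begin{align*}
\W^p(\cL(Z'\mid\cH),\mu_k)\le{}&(1-b\gamma_k)\W^p(\cL(Z\mid\cH),\mu_{k-1})
+\alpha\gamma_k\W^p(\pi,\mu_{k-1})\\
&+C\gamma_k^{1+\varepsilon}\big(1+\E[|Z|^p+\|\pi\|_p^p]\big).
\end{align*}
\end{lemma}

\begin{proof}
Take $X$ from Lemma~\ref{lem:coupling} with $\mu=\mu_{k-1}$. By~\eqref{markov},
and because $X$ is independent of $\cH$,
\[
\cL(Z'\mid\cH)=\E[P_k(Z,\pi)\mid\cH],\qquad \mu_k=\E[P_k(X,\mu_{k-1})\mid\cH].
\]
By~\eqref{convex}, the left-hand side of the claim is at most
$\E[W_p^p(P_k(Z,\pi),P_k(X,\mu_{k-1}))]$. It remains to apply
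Assumption~\ref{ass:self}, recalling that $\sup_k\|\mu_k\|_p<\infty$.
\end{proof}

The following moment bound applies both to $(Y_k,\rho_k(Y))$ and to
$(X_k,\cL(X_k))$.

\begin{lemma}\label{lem:moments}
Let $(Z_k,\pi_k)_{k\ge r}$ be adapted, with $Z_r\in L^p$,
$Z_{k+1}=\psi_{k+1}(Z_k,\pi_k)$ and
$\E[\|\pi_k\|_p^p]\le\max_{r\le i\le k}\E[|Z_i|^p]$. Then
\[
\sup_{k\ge r}\E[|Z_k|^p]\le C(1+\E[|Z_r|^p]),
\]
with $C$ independent of $r$ and of the chain.
\end{lemma}

\begin{proof}
Let $m=\sup_k\|\mu_k\|_p$ and $w_k=W_p^p(\cL(Z_k),\mu_k)$. Suppose that $M\ge1$
and $w_i\le M$ for $r\le i<k$. Then $\E[|Z_{k-1}|^p]$ and
$\E[\|\pi_{k-1}\|_p^p]$ are at most $(M^{1/p}+m)^p$, and so
$\W(\pi_{k-1},\mu_{k-1})\le M^{1/p}+2m$. Lemma~\ref{lem:step} with $\cH$ trivial
gives
\[
w_k\le(1-b\gamma_k)^+M+\gamma_k(\alpha+C\gamma_k^\varepsilon)(M^{1/p}+2m)^p.
\]
Since $\alpha<b$ and $\gamma_k\to0$, there are $k_0$ and $M_0\ge1$ such that the
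right-hand side is at most $M$ whenever $k>k_0$ and $M\ge M_0$. For $k\le k_0$, it
is at most $C_0M$ for some $C_0\ge1$. By induction,
$\sup_kw_k\le C_0^{k_0}\max(M_0,w_r)$, and the claim follows.
\end{proof}

We shall twice iterate an affine inequality. Let $a>0$, $A\ge0$, $w_r\ge0$ and
$a\gamma_{r+1}\le1$. If $w_i\le(1-a\gamma_i)w_{i-1}+\gamma_iA$ for $r<i\le l$,
then $w_i-A/a\le(1-a\gamma_i)(w_{i-1}-A/a)$, and therefore
\begin{equation}\label{affine}
w_l\le e^{-a(t_l-t_r)}w_r+A/a.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
\textbf{Step 1:} every orbit approaches the reference laws.

Fix $r\ge0$ and $\nu\in\cP_p$. Put $B=1+\|\nu\|_p^p$ and
$w_k=W_p^p(\Theta_{r,k}(\nu),\mu_k)$. Lemma~\ref{lem:moments} gives $w_k\le CB$,
and Lemma~\ref{lem:step} with $\cH$ trivial gives, for $i>r$,
\[
w_i\le(1-(b-\alpha)\gamma_i)w_{i-1}+CB\gamma_it_i^{-\zeta}.
\]
Let $k\ge1$ satisfy $t_k\ge2t_r$. We apply~\eqref{affine} between $j(t_k/2)$ and
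$k$, and get
\begin{equation}\label{orbit}
w_k\le CB\big(e^{-(b-\alpha)(t_k/2-1)}+(t_k/2)^{-\zeta}\big)\le CBt_k^{-\zeta}.
\end{equation}
For the finitely many $k$ with $(b-\alpha)\gamma_{j(t_k/2)}>1$, this follows
instead from $w_k\le CB$.

\textbf{Step 2:} the reference laws form a Cauchy sequence.

Let $1\le k\le l$ and $\nu=\Theta_{k,l}(\delta_0)$. By Lemma~\ref{lem:moments},
$\|\nu\|_p\le C$. Using~\eqref{comm}, \eqref{steps} and~\eqref{orbit} with $r=0$,
we obtain
\[
W_p(\mu_l,\mu_k)\le W_p(\mu_l,\Theta_{0,k}(\nu))+W_p(\Theta_{0,k}(\nu),\mu_k)
\le Ct_k^{-\zeta/p}.
\]
Thus $\mu_k$ has a limit $\mu_*$ in $\cP_p$, and~\eqref{rate-laws} holds. Fatou's
lemma gives $\mu_*\in\cP_{p'}$. By~\eqref{orbit}, $\mu_*$ is $(\psi,p)$-stationary.
Uniqueness is clear from the definition.
\end{proof}

\section{Subsampling and proof of Theorem~\ref{thm:main}
(Convergence of $\rho_k(Y)$)}\label{sect:main}

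\subsection{The empirical measure of an adapted sequence}

An adapted sequence whose conditional laws are close to $\mu_*$ is almost as good
as an independent sample. Note that only $p$-th moments of the sequence are
required.

\begin{lemma}\label{lem:sample}
Let $\cH_0\subset\dots\subset\cH_n$ be $\sigma$-algebras, and let $\xi_m\in L^p$
be $\cH_m$-measurable for $1\le m\le n$. Then
\[
\W\Big(\frac1n\sum_{m=1}^n\delta_{\xi_m},\mu_*\Big)\le
\Big(\frac1n\sum_{m=1}^n\W^p(\cL(\xi_m\mid\cH_{m-1}),\mu_*)\Big)^{1/p}
+Cn^{-\kappa/p}.
\]
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_n$ be independent uniform variables, independent of $\cH_n$, and
let $\cH'_m=\cH_m\vee\sigma(U_1,\dots,U_m)$. Then
$\cL(\xi_m\mid\cH'_{m-1})=\cL(\xi_m\mid\cH_{m-1})$. Lemma~\ref{lem:coupling}
provides an $\cH'_m$-measurable variable $V_m$ with law $\mu_*$, independent of
$\cH'_{m-1}$, such that
\[
\E[|\xi_m-V_m|^p]=\W^p(\cL(\xi_m\mid\cH_{m-1}),\mu_*).
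\]
In particular, $V_1,\dots,V_n$ are independent. Moving each $\xi_m$ to $V_m$ costs
the first term of the claim. The second term bounds
$\W(\frac1n\sum_m\delta_{V_m},\mu_*)$, by Lemma~\ref{lem:iid}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Set $e_k=\W(\rho_k(Y),\mu_*)$ and
\[
\lambda=\Big(\frac{\alpha}{b(1-\zeta)}\Big)^{1/p}<1.
\]
We shall find $k_1$ and $C_1$ such that, for all $M\ge0$ and $k>k_1$,
\begin{equation}\label{induction}
e_i\le Mt_i^{-\zeta/p}\ \text{ for }1\le i<k\quad\Longrightarrow\quad
e_k\le(\lambda M+C_1)t_k^{-\zeta/p}.
\end{equation}
This proves~\eqref{rate} by induction: it suffices to take $M\ge C_1/(1-\lambda)$
so large that $e_i\le Mt_i^{-\zeta/p}$ for $1\le i\le k_1$. No constant below
depends on $M$ or $k$.

Write $t=t_k$, and let
\[
n=\lceil t^{\zeta/\kappa}\rceil,\qquad T=t/n,\qquad\text{so that}\quad
n^{-1}\le n^{-\kappa}\le t^{-\zeta}.
\]
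Since $\zeta<\kappa$, $T$ grows like a positive power of $t$. We choose $k_1$ such
that $n\ge2$, $e^{-bT}\le t^{-\zeta}$ and $b\gamma_{j(T)}\le1$ for all $k>k_1$.
Fix $k>k_1$, assume the left-hand side of~\eqref{induction}, and define
\[
D(s)=\W\big(\cL(Y_{j(s)}\mid\cF_{j(s-T)}),\mu_*\big),\qquad 0<s\le t.
\]
By Lemma~\ref{lem:moments}, $\sup_i\E[|Y_i|^p]\le C$. In particular, $D(s)\le C$.

\medskip
\textbf{Step 1:} subsampling.

As $j(s)=i$ on $(t_{i-1},t_i]$, we have
\[
\rho_k(Y)=\frac1t\int_0^t\delta_{Y_{j(s)}}ds=\frac1T\int_0^T\rho^s\,ds,
\qquad\text{where}\quad
\rho^s=\frac1n\sum_{m=1}^{n}\delta_{Y_{j(s+(m-1)T)}}.
\]
By convexity, $e_k^p\le\frac1T\int_0^T\W^p(\rho^s,\mu_*)ds$.
Lemma~\ref{lem:sample}, with $\cH_m=\cF_{j(s+(m-1)T)}$, gives
\[
\W(\rho^s,\mu_*)\le\Big(\frac1n\sum_{m=1}^nD(s+(m-1)T)^p\Big)^{1/p}
+Ct^{-\zeta/p}.
\]
Minkowski's inequality in the variable $s$ then yields
\begin{equation}\label{subsample}
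e_k\le\Big(\frac1t\int_0^tD(s)^pds\Big)^{1/p}+Ct^{-\zeta/p}.
\end{equation}

\textbf{Step 2:} the chain forgets its position after a time $T$.

Let $2T\le s\le t$, $r=j(s-T)$ and $l=j(s)$. Then $1\le r\le l\le k$,
$b\gamma_{r+1}\le1$ and $t_l-t_r\ge T-1$. For $r\le i<l$ we have $t_i\ge s-T$, so
the induction hypothesis, \eqref{rate-laws} and~\eqref{steps} give
\[
\W(\rho_i(Y),\mu_i)\le(M+C)(s-T)^{-\zeta/p},\qquad
\gamma_{i+1}^\varepsilon\le C(s-T)^{-\zeta}.
\]
Put $w_i=\W^p(\cL(Y_i\mid\cF_r),\mu_i)$, and note that $w_r\le C$. By
Lemma~\ref{lem:step} with $\cH=\cF_r$, for $r\le i<l$,
\[
w_{i+1}\le(1-b\gamma_{i+1})w_i
+\gamma_{i+1}\big(\alpha(M+C)^p+C\big)(s-T)^{-\zeta}.
\]
We apply~\eqref{affine} and use $e^{-bT}\le t^{-\zeta}\le(s-T)^{-\zeta}$ to get
\[
w_l\le\Big(\frac\alpha b(M+C)^p+C\Big)(s-T)^{-\zeta}.
\]
Since $D(s)\le w_l^{1/p}+W_p(\mu_l,\mu_*)$, this and~\eqref{rate-laws} imply
\begin{equation}\label{forget}
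D(s)\le\big((\alpha/b)^{1/p}M+C\big)(s-T)^{-\zeta/p},\qquad 2T\le s\le t.
\end{equation}

\textbf{Step 3:} conclusion.

We have
\[
\frac1t\int_0^{2T}D(s)^pds\le\frac Cn\le Ct^{-\zeta}
\qquad\text{and}\qquad
\frac1t\int_{2T}^t(s-T)^{-\zeta}ds\le\frac{t^{-\zeta}}{1-\zeta}.
\]
Inserting~\eqref{forget} in~\eqref{subsample} therefore gives
$e_k\le(\lambda M+C_1)t^{-\zeta/p}$. This is~\eqref{induction}, and~\eqref{rate}
is proved.

Last, let $\gamma_k=(1+k)^{-\beta}$ with $\frac1{1+\varepsilon}<\beta\le1$. Then
$t_k\gamma_k^\varepsilon\le\sum_{i\ge1}\gamma_i^{1+\varepsilon}<\infty$, so
that~\eqref{steps} holds for every $\zeta\le1$. The stated rates follow, as $t_k$
is of order $\ln k$ if $\beta=1$ and of order $k^{1-\beta}$ if $\beta<1$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:FG}]
The proof above uses only that $\zeta<\kappa\le1$ and that~\eqref{iid} holds for
$\mu_*$. By \cite[Theorem 1]{FG}, if $\mu\in\cP_q$ with $q>p$, and if $q$ avoids
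one exceptional value determined by $p$ and $d$, then the empirical measure
$\hat\mu_n$ of $n$ independent variables with law $\mu$ satisfies
\[
\E[W_p^p(\hat\mu_n,\mu)]\le
C\big(n^{-\min(1/2,\,p/d)}\ln(1+n)+n^{-(1-p/q)}\big).
\]
Taking $q\le p'$ close to $p'$, we obtain~\eqref{iid} for $\mu_*$ with any exponent
smaller than $\kappa_*$. We run the proof with an exponent in $(\zeta,\kappa_*)$.
\end{proof}

\section{Examples}\label{sect:examples}

In \cite[Section 5]{ABCK}, the hypotheses are checked for three models, under
dissipativity and moment conditions, and $\mu_*$ is identified with the invariant
distribution of the continuous-time equation. We do not repeat that verification.
By Remark~\ref{rem:compare}, our results apply wherever it does. The constraint
$\zeta<1-\alpha/b$ is unchanged, and the other upper limit on $\zeta$ increases as
follows.

\begin{center}
\renewcommand{\arraystretch}{1.7}
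\begin{tabular}{l|c|c|c}
Model & $\hat p/2$ & $\kappa$ & $\kappa_*$\\ \hline
McKean-Vlasov, Boltzmann ($p=2$) & $\frac{2(p'-2)}{(2d+5)p'-2}$
& $\frac{2(p'-2)}{(d+4)p'}$ & $\min(\frac12,\frac2d,1-\frac2{p'})$\\
Neuron model ($p=d=1$) & $\frac{p'-1}{5p'-1}$ & $\frac{p'-1}{3p'}$
& $\min(\frac12,1-\frac1{p'})$
\end{tabular}
\end{center}

\appendix

\section{The empirical measure of an independent sample}\label{app:iid}

\begin{lemma}\label{lem:iid}
Let $\mu\in\cP_{p'}$ with $p'>p$, and let $\hat\mu_n$ be the empirical measure of
$n$ independent variables with law $\mu$. With
$\kappa=\frac{p(p'-p)}{(d+2p)p'}$, there is a constant $C$, depending on $d$, $p$,
$p'$ and $\|\mu\|_{p'}$, such that
\begin{equation}\label{iid}
\W^p(\hat\mu_n,\mu)\le Cn^{-\kappa},\qquad n\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<h\le1\le R$. Cut the ball $\{|x|\le R\}$ along a grid into cells of diameter
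at most $h$. Let $g$ map each cell to one of its points, and the complement of the
ball to $0$. Then $g$ takes $N\le C(R/h)^d$ values, and
\[
|x-g(x)|^p\le h^p+R^{p-p'}|x|^{p'}.
\]
Hence replacing $\mu$ or $\hat\mu_n$ by its image under $g$ costs at most
$h^p+CR^{p-p'}$ in $\W^p$.

To compare the two images, we leave their common mass in place and move the rest by
at most $2R$. Let $A_1,\dots,A_N$ be the level sets of $g$. The variable
$\hat\mu_n(A_i)$ has mean $\mu(A_i)$ and variance at most $\mu(A_i)/n$. By the
Cauchy-Schwarz inequality, the expected cost is at most
\[
(2R)^p\sum_{i=1}^N\E[|\hat\mu_n(A_i)-\mu(A_i)|]
\le(2R)^p\sum_{i=1}^N\sqrt{\mu(A_i)/n}\le(2R)^p\sqrt{N/n}.
\]
Altogether,
\[
\W^p(\hat\mu_n,\mu)\le C\big(h^p+R^{p-p'}+R^{p+d/2}h^{-d/2}n^{-1/2}\big).
\]
Take $h=n^{-\kappa/p}$ and $R=n^{\kappa/(p'-p)}$. The three terms are then equal to
$n^{-\kappa}$, because
$\kappa\big(1+\frac{p+d/2}{p'-p}+\frac d{2p}\big)=\frac12$.
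\end{proof}

\end{document}
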